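\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}
\DeclareMathOperator{\WD}{WD}
\newcommand{\w}[1]{\texttt{#1}}
\newcommand{\cl}[1]{\textsf{#1}}

\title{A computer-free proof of the minimality\\ of the YE curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malykhin and Shchepin found a self-similar plane curve of genus $5\times5$,
called YE, with dilation $5\frac{43}{73}$. They showed by computer that it is
the unique minimal Peano monofractal of genus at most $6\times6$. We prove the
whole theorem by hand. The value of the dilation follows from a linear bound on
how fast the curve leaves a corner. Minimality and uniqueness follow from a few
forbidden words, which force the curve cell by cell.
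\end{abstract}

\section{Introduction}

The locality of a continuous surjection $\gamma\colon[0,1]\to[0,1]^2$ is measured
by its Euclidean \emph{dilation}
$$
\WD_2(\gamma)=\sup_{t_1<t_2}\frac{|\gamma(t_2)-\gamma(t_1)|^2}{t_2-t_1}.
$$
For self-similar curves (monofractals) the dilation is at least $5$, by results
of E.~Shchepin~\cite{S04} and K.~Bauman~\cite{B14}. It equals $6$ for the Hilbert
curve~\cite{B06}, and its least value in genus $3\times3$ is
$5\frac23$~\cite{SB08,B11}.

Yu.~Malykhin and E.~Shchepin~\cite{MS20,MS23} discovered the better curve YE and
proved that it is optimal up to genus $6\times6$. Theirs is the only proof we
know, and both halves of it need a computer. The exact dilation is computed from
the fifth subdivision, using a stabilization theorem from~\cite{SB08}.
Minimality takes about $2\cdot10^8$ comparisons of fractions and $48\,000$ calls
to a SAT-solver.

The proof below uses no computer and no outside theorem. Its basic tools come
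from Shchepin~\cite{S04}: the reduction to junctions, the moments at which
corners are visited, and dead ends in a prototype. Special cases of our
inequality~\eqref{mono} also appear there. Lemma~\ref{gates} is essentially
Bauman's classification~\cite{B14}. Lemma~\ref{diag} is a slightly weaker form
of~\cite[Theorem~2]{MS23}, and its proof is a shortened version of the one given
there. The main new steps are Lemma~\ref{speed} and the division of side curves
into two classes, according to the positions that their ends take at junctions.

Sections~\ref{defs} and~\ref{results} contain the definitions and statements.
We find the dilation of YE in Section~\ref{upper} and exclude all other curves in
Section~\ref{lower}. The known case of genus $3\times3$ is reproved in the
Appendix.

\section{Definitions}\label{defs}

\paragraph{Monofractals.}
A continuous surjection $\gamma\colon[0,1]\to[0,1]^2$ is a \emph{Peano
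monofractal of genus $s\times s$} if each restriction to $[k/s^2,(k+1)/s^2]$
fills a square of the $s\times s$ grid and is a similar copy of $\gamma$, direct
or time-reversed. We fix these similarities. Iterating them gives the
\emph{fractions} of all orders.

We rescale so that the fractions under discussion are unit squares traversed in
unit time, and call them \emph{cells}. The cell $[i,i+1]\times[j,j+1]$ is written
\cl{ij}, or $(i,j)$ where digits are inconvenient. The first-order cells, indexed
from $0$ in order of traversal, form the \emph{prototype}. The entrance and exit
of a cell are its \emph{gates}; a corner that is not a gate is \emph{free}. A
cell visits each of its corners once, since a corner lies in just one subcell of
each order.

The curve has two \emph{ends}: $\gamma$ read from its entrance, and $\gamma$ read
backwards from its exit. Every cell carries a copy of each. Two consecutive cells
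form a \emph{junction}, at which two ends meet. A junction is \emph{diagonal} if
its cells share only a corner. When there are no diagonal junctions, a sequence
of cells is coded by a word in the steps \w{E}, \w{N}, \w{W}, \w{S}. A word is
\emph{monotone} if it does not contain two opposite letters.

\paragraph{Side curves.}
A \emph{side curve} has its gates at adjacent corners. The side joining the gates
of a cell is its \emph{base}. Consider a side curve without diagonal junctions.
We draw each of its ends $P,Q$ running from the lower left to the lower right
corner, and use the same letter for the word of its prototype. Let $P^*,Q^*$ be
the reflections of $P,Q$ in the line $y=x$.

Draw a junction with its gate at the origin and its cells in the two upper
quadrants. Either cell may be put on the left, and we let time run from left to
right. On the right we see one of the \emph{placed ends} $P,Q,P^*,Q^*$, and on the
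left the mirror image of one. An end is starred exactly when its base is the
common side. So a cell crossed straight has no starred end, and a cell where the
path turns has exactly one.

If $X$ and $Y$ meet, the subdivided junction has the word
$\overline X\,\w{E}\,Y$, where $\overline X$ is $X$ read backwards with \w{N} and
\w{S} exchanged. A placed end goes \emph{away} if it begins with \w{E}, and
\emph{along} if it begins with \w{N}. At the middle junction of the subdivision,
an end going away produces an unstarred end, and one going along produces a
starred end.

At each step both the cell and the gate change their chessboard colour. This
gives the \emph{corner rule}: a cell is entered at its SW corner after \w{E} or
\w{N}, and at NE otherwise; it is left at SE before \w{E} or \w{S}, and at NW
otherwise.

The \emph{time} of the end $P$ or $Q$, denoted $p$ or $q$, is the moment at which
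it visits the corner $(0,1)$ of the unit square. Let $a_K$ and $c_K$ be the times
of the entrance end and the exit end of a cell $K$. Then the free corner on the
NW--SE diagonal is visited $a_K$ after the entrance, and the free corner on the
SW--NE diagonal $c_K$ before the exit.

\section{Results}\label{results}

\begin{theorem}[Malykhin, Shchepin]\label{main}
Up to isometry, exactly one plane Peano monofractal of genus $5\times5$ has
dilation $5\frac{43}{73}$. No monofractal of genus at most $6\times6$ has smaller
dilation.
\end{theorem}

The prototype $K_0,\dots,K_{24}$ of their curve is
$$
\begin{array}{|c|c|c|c|c|}\hline
10&11&14&15&16\\\hline
9'&12'&13'&18'&17\\\hline
8&7&6'&19'&20\\\hline
1&2&5'&22'&21\\\hline
0'&3'&4'&23'&24\\\hline
\end{array}
$$
It runs from $(0,0)$ to $(5,0)$, with gates given by the corner rule. Cells with a
horizontal base receive direct copies. Cells with a vertical base, marked by
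primes, receive reversed copies. This substitution is a contraction on curves in
the unit square from $(0,0)$ to $(1,0)$. Its fixed point $\gamma_{\rm YE}$ meets
every cell of every order, so it is surjective. It has no diagonal junctions.

Since $5\frac{43}{73}=\frac{408}{73}<\frac{28}5$, Theorem~\ref{main} follows from
the next two theorems.

\begin{theorem}\label{value}
$\WD_2(\gamma_{\rm YE})=408/73$.
\end{theorem}

\begin{theorem}\label{rigid}
A plane Peano monofractal of genus at most $6\times6$ with dilation less than
$28/5$ is isometric to $\gamma_{\rm YE}$.
\end{theorem}

\section{Dilation of the YE curve}\label{upper}

In this section $\omega=408/73=5.589\ldots$ By the corner rule, a cell lies to
the left of its directed base exactly when the base is horizontal. Hence all $25$
similarities preserve the orientation of the plane, and at every order a cell is
direct exactly when its base is horizontal. So the only junctions are $PQ$,
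$P^*Q^*$, $PP^*$ and $QQ^*$, where $P$ is the entrance end.

The cells $K_{10}$ and $K_{16}$ are homothetic direct copies of the curve. Thus
$25p=10+p$ and $25q=8+q$, that is, $p=5/12$ and $q=1/3$. In the table, $\tau$ is
the first moment at which a placed end visits a corner of the unit square with
$x=1$. The last three entries are the indices at which it first enters columns
$2,3,4$.
\begin{center}
\begin{tabular}{|l|l|c|rrr|}\hline
&word&$\tau$&2&3&4\\\hline
$P$&\w{NESENNWWNNESENEESWSESWSE}&$2/3$&4&15&16\\
$Q^*$&\w{NESENESENNWNENWWSSWWNENW}&$1/3$&4&6&8\\\hline
$Q$&\w{ENWNENWNEESENESSWWSSENES}&$7/12$&10&12&14\\
$P^*$&\w{ENWNEESSEENWNENNWSWNWSWN}&$5/12$&6&9&10\\\hline
\end{tabular}
\end{center}
At every junction one end goes away and the other goes along.

\begin{lemma}\label{speed}
Each placed end, drawn in the unit square, satisfies
$x(t)\le\frac12+\frac t{2\tau}$.
\end{lemma}
\begin{proof}
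Let $M=\max_t(\tau(2x(t)-1)-t)$. In the coordinates $X=5x$, $T=25t$, the maximum
of $\tau(10X-25)-T$ is $25M$. By the table, this expression is nonpositive except
possibly on the first cell of column $4$. That cell has index $24\tau$ and is a
homothetic copy of the same end. There $X=4+x'$ and $T=24\tau+t'$, so the
expression equals $\tau(10x'-9)-t'\le\tau(2x'-1)-t'\le M$. Hence
$25M\le\max(M,0)$, and $M\le0$.
\end{proof}

\begin{lemma}\label{box}
Take two cells $n\ge2$ steps apart in the subdivision of a fraction or a
junction. If their bounding box has size $A\times B$, then
\begin{equation}\label{boxineq}
A^2+B^2\le\omega(n-1)+3,
\end{equation}
unless the path between them is, up to isometry and reversal, \w{EE}, \w{ENEE},
or the path \w{NNWWNN} from $K_4$ to $K_{10}$ in a fraction. For these three,
\eqref{boxineq} holds with $7$ in place of $3$.
\end{lemma}
\begin{proof}
The maximal monotone subwords of $P$ are \w{NE}, \w{ESE}, \w{ENN}, \w{NNWWNN},
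\w{NNE}, \w{ENEE}, \w{EES}, \w{SWS}, \w{SE}. Those crossing a junction are
\w{SEE} and \w{EENE}. Apart from the three exceptions, their subwords give only
the boxes $2\times2$, $3\times2$, $3\times3$, $4\times3$, with $n=A+B-2$. These
satisfy~\eqref{boxineq}.

For other paths write $n=A+B-2+2e$, where $e\ge1$. With $g(z)=z^2-\omega z$ we
need $g(A)+g(B)\le\omega(2e-3)+3$. Since $B\le5$, we have $g(B)<-2.9$, which also
settles the case $A\le5$.

If $A\ge6$, the cells lie on different sides of a junction. Let them be the cell
$(x,y)$ of the end going away and the cell $(x',y')$ of the end going along. Let
$f,f'$ count the letters \w{W} and \w{S} before these cells in the two words.
Then
$$
A=x+x'+2,\qquad e=f+f'+\min(y,y').
$$
The words in the table give $f\ge x-1$ and $f'\ge x'-2$, so $e\ge A-5$. For
$A=7,8,9,10$ the sum $g(A)+g(B)$ is below $7,17,28,42$ respectively, which is
enough. For $A=6$ it is negative, which is enough if $e\ge2$. Finally, $A=6$ and
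$e=1$ force $(x,y)=(1,0)$ and $(x',y')=(3,1)$. Then $B=2$, $n=8$,
and~\eqref{boxineq} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{value}]
In the first subdivision the curve visits $(3,0)$ at time $4\frac13$ and $(0,5)$
at time $10\frac5{12}$. This gives the ratio $34/\frac{73}{12}=\omega$.

Now take any two moments, and the first order at which their cells $F,G$ are
$n\ge2$ steps apart. Lemma~\ref{box} applies to $F,G$. Let $D$ be the squared
distance between the two points. The elapsed time is $t'+(n-1)+t$, where $t'$ is
spent in $F$ and $t$ in $G$.

Suppose that deleting the first or the last step enlarges the bounding box. Then
$n\ge3$, and Lemma~\ref{box} for the shorter path gives
$D+3\le\omega(n-2)+7$. Thus $D<\omega(n-1)$.

Otherwise the side of $G$ opposite to its side of entry lies on the boundary of
the box, and the box has size at least $2$ in the direction of the last step. By
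Lemma~\ref{speed}, our point of $G$ is at distance at least
$$
\xi=\max\Bigl(0,\frac12-\frac t{2\tau}\Bigr)
$$
from that side. Define $\tau',\xi'$ for $F$ in the same way. We use the inequality
$(z-u)^2\le z^2-(2z-1)u$ for $0\le u\le1$. It gives
$D\le A^2+B^2-3(\xi+\xi')$. Also $\omega t+3\xi\ge3/2$, because
$\omega\tau>3/2$, and likewise for $F$. Hence $D-\omega(t+t')\le A^2+B^2-3$, and
we are done whenever~\eqref{boxineq} holds.

In the three exceptional paths, the first and last steps are parallel to the long
side of the box, which we call $A$. Therefore
$$
D\le A^2+B^2-(2A-1)(\xi+\xi'),\qquad
\omega t+(2A-1)\xi\ge\min(\omega\tau,A-\tfrac12).
$$
For \w{ENEE} we get $D-\omega(t+t')\le20-\frac23\omega<3\omega$. For \w{NNWWNN}
we have $\{\tau,\tau'\}=\{\frac5{12},\frac23\}$, so
$D-\omega(t+t')\le34-\frac{13}{12}\omega=5\omega$.

For \w{EE}, both gates of the middle cell lie on a horizontal line. By symmetry,
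let the point of $G$ be the one farther from this line. Its distance from the line
is at most $1-\eta$, where $\eta=\max(0,\frac12-\frac t{2\tau^*})$ and $\tau^*$
belongs to the other placement of the same end. Hence
$$
D-\omega(t+t')\le10-h-h',\qquad
h=\omega t+5\xi+\tfrac32\eta,\quad h'=\omega t'+5\xi'.
$$
These functions are piecewise linear, so it suffices to evaluate them at $0$ and
at the break points. For the placed end $Q^*$ this gives $h>2.18$ and $h'>1.86$;
for the other three it gives $h>2.6$ and $h'>2.32$. The two ends cannot both be
$Q^*$, since $F$ and $G$ would then have parallel bases and opposite time
directions. So $h+h'>4.46>10-\omega$, as required.
\end{proof}

\section{Lower bounds}\label{lower}

We now prove Theorem~\ref{rigid}. Let $\omega=\WD_2(\gamma)<28/5$, so that
covering squared distance $D$ takes time at least $D/\omega>5D/28$. A curve of
genus $2\times2$ also has genus $4\times4$, so we assume $3\le s\le6$.

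\subsection{Gates and junctions}

A path of side steps through the whole $s\times s$ board turns somewhere and goes
straight somewhere. Indeed, take a corner cell that is not among the first two or
the last two cells. The path turns there, and turning at both of its neighbours
would close a cycle.

\begin{lemma}\label{gates}
Up to isometry, $\gamma(0)=(0,0)$ and $\gamma(1)$ is $(1,0)$, $(1,1)$ or
$(1,\frac12)$ (a side, diagonal or median curve). For a median curve with even
$s$, some junction is diagonal.
\end{lemma}
\begin{proof}
The gates lie on the boundary. If neither were a corner, the path would make side
steps and would either always turn or always go straight. So let
$\gamma(0)=(0,0)$. The first cell must have a successor, so $\gamma(1)$ is either
another corner or, up to symmetry, $(1,\theta)$ with $0<\theta<1$.

In the latter case the cells of indices $2k$ and $2k+1$ form a \emph{domino},
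joined at a non-corner gate. Its halves are mirror images or, only if
$\theta=\frac12$, centrally symmetric. Suppose all dominoes are of the first
kind. Then all corner gates have even coordinates. For even $s$ this makes
$(0,s)$ a gate, which is impossible. For odd $s$ the upper right cell has its
non-corner gate on the boundary, so it is the last cell. Then
$s\theta=s-1+\theta$, which is also impossible.

So $\theta=\frac12$ and some domino is centrally symmetric. If $s$ is even, the
subdivision of this domino has a diagonal junction at its centre.
\end{proof}

\begin{lemma}\label{diag}
The curve $\gamma$ has no diagonal junction.
\end{lemma}
\begin{proof}
Draw an end with a corner gate in $[0,s]^2$, starting at the origin. Call it
\emph{quick} if it reaches $x+y\ge4$ by time $3-1/\omega$, or $x+y\ge5$ by time
$4$. Two quick ends at a diagonal junction would give $32\le6\omega-2$,
$81/2\le7\omega-1$ or $50\le8\omega$. All three are false.

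A diagonal curve passes the gate $(2,2)$, $(3,1)$ or $(1,3)$ by time $3$, and the
next cell reaches $x+y\ge5$. A median curve starts, say, with \cl{00, 10}. Its
second domino reaches $x+y\ge5$ unless it is \cl{11, 01}. In that case the third
cell visits $(2,2)$, which is farther than $1$ from its exit. So all these ends
are quick.

For a side curve, $x+y$ is odd at time $3$. So an end is quick if one of its first
three cells has a corner with $x+y=4$. Otherwise, up to symmetry, these cells are
\cl{00}, $K=\cl{10}$, $L=\cl{01}$, with exits $(1,0),(1,1),(1,2)$. The pairs of
corners $(2,1),(0,1)$ and $(2,0),(0,2)$ give
$$
c_K+a_L>5/7,\qquad a_K+c_L<4/7.
$$
If different ends met at the junction $KL$, the two sums would be equal. So this
diagonal junction is centrally symmetric, and $a_K<2/7$. In particular, an end
that is not quick gets to distance $2$ from its gate before time $9/7$. The two
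ends at $KL$ are the same, so neither is quick. By central symmetry
$16\le\frac{18}7\omega$, a contradiction.
\end{proof}

\paragraph{Runs.}
The prototype is now a simple path of side steps between two boundary cells. It
visits each of the two boundary arcs between them in order, since otherwise it
would cross itself. So each side of the board splits into \emph{runs} of cells
visited consecutively. At a \emph{break} between two runs, the path leaves the
first run into the adjacent row and later enters the second from that row. A run
that contains neither the first nor the last cell has at least two cells. No run
has six, as $37>6\omega$. We describe a side by its run lengths, such as
$1+2+3$. In what follows, a step is called forced if every alternative revisits a
cell, violates the boundary order, or leaves a cell as a dead end.

\subsection{Diagonal and median curves}

\begin{statement}
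The curve $\gamma$ is a side curve.
\end{statement}
\begin{proof}
\emph{Diagonal curves.} The chessboard colouring shows that $s$ is odd. The case
$s=3$ is in the Appendix, so let $s=5$. Every side of a cell has exactly one
vertex with $x+y$ even, and the gates are such vertices. Hence the path never
turns around an even vertex. It also has no five cells in a row, since their two
free extreme corners would give $26\le5\omega-2$.

Let the first step be \w{E}. The two rules force \cl{00, 10, 20, 21} and
\cl{31, 30, 40, 41, 42, 43, 33}. So the last step is \w{E}, and symmetrically the
path contains \cl{11, 01, 02, 03, 04, 14, 13}. It cannot turn around $(2,4)$, so
it continues \cl{12, 22}. Symmetrically it contains \cl{22, 32, 31}. Thus nine
cells lead from \cl{04} to \cl{40}. The free corners $(0,5)$ and $(5,0)$ give
$50\le9\omega-2$, which is false.

\emph{Median curves.} By Lemmas~\ref{gates} and~\ref{diag}, $s$ is odd. The
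colour of the last cell excludes $s=3$. So $s=5$, the last cell is \cl{42}, and
dominoes begin at cells \cl{ij} with $i+j$ even. The corner gate of a cell lies on
the side opposite to its domino partner. Let $\gamma(u)=(0,1)$. Two facts follow.

(i) A step between two dominoes is not the middle of a zigzag such as \w{ENE},
because the two gates would not match.

(ii) None of the left, top and bottom sides is a single run. In such a run the
copies of $(0,1)$ in the first and fifth cells would be at distance at least $4$,
and exactly $4$ apart in time.

Suppose the top is $2+3$. By (i) the path contains \cl{04, 14, 13, 12}, so the
left side is $1+4$. The path therefore starts with \w{ENWNNN} or \w{EENWWNNN}.
Then $25u\le8+u$, so $u\le1/3$. But the corner $(0,1)$ of \cl{01} and the corner
$(0,5)$ of \cl{04} give $16\le\omega(2+2u)$, which is false.

Suppose the top is $3+2$. The path contains \cl{24, 23} and finishes with
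\cl{33, 34, 44, 43, 42}. So it contains \cl{20, 30, 40, 41, 31}, followed by
\cl{21} by (i) and preceded by \cl{11, 10} by (ii). After \cl{21}, the cells
\cl{22, 32, 33} are forced. Hence \cl{23} is followed by \cl{13, 12, 11}. The
left side is then a single run, contrary to (ii).
\end{proof}

\subsection{Side curves: forbidden words}

The corner $(0,1)$ is at squared distances $1$ and $2$ from the gates, so
$5/28<p,q<9/14$. Put $\delta=|p-q|<1/2$.

We consider words that occur in any subdivision. Rules about them are invariant
under transposition, the half-turn and $X\mapsto\overline X$, since these preserve
the corner rule. Up to these symmetries, every word also occurs inside a fraction
other than the first and the last. So every monotone word extends to a maximal
one that has a step before it and a step after it.

Let a word of $m$ letters \w{E} and $k$ letters \w{N} lead from $K$ to $L$, and let
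it be preceded by \w{S} or \w{W}. The SW corner of $K$ and the NE corner of $L$
are free, so
\begin{equation}\label{mono}
(m+1)^2+(k+1)^2\le\omega\,(m+k+c_K-c_L).
\end{equation}

A placed end that begins with \w{EN} or \w{NE} is forced to begin with \w{ENWN}
or \w{NESE}. We call such an end a \emph{hook}.

\begin{lemma}\label{words}
\textup{(a)} No monotone word has five equal letters, and \w{SEEEE} does not occur.

\textup{(b)} If \w{SEN} or \w{SEEEN} occurs, then the times of the starred ends of
its two turning cells add up to more than $5/7$ or $6/7$ respectively.

\textup{(c)} If both ends at a junction go away, or if a non-hook goes away, then
\w{SEEEN} occurs. In the second case the non-hook begins with \w{EEN}, the other
end goes along, and a monotone word with four equal letters occurs.
\end{lemma}
\begin{proof}
(a) For integers $z\ge0$, the quantity $(z+1)^2-5.6z$ is at least $-2.2$. It is at
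least $2.6$ for $z\ge4$ and at least $8$ for $z\ge5$. So~\eqref{mono} fails for
$m\ge5$. It also fails for $(m,k)=(4,0)$, as $\delta<1/2$.

(b) Let $K,L$ be the turning cells. Their outer lower corners are at distance $2$
or $4$, and the time between them is $c_K+a_L$ or $2+c_K+a_L$.

(c) The middle of the subdivided junction is $\w{S}\,\w{E}^{r+1+r'}\w{N}$, where
$r,r'$ count the initial letters \w{E} of the two ends. By (a), $r+r'\le2$. If
$r'=2$, the left end begins with $\w{N}^k\w{E}$, so $\w{E}\,\w{S}^k\w{EEE}$ occurs.
\end{proof}

The \emph{arm} of $P$ or $Q$ is the part of its prototype up to the upper left
cell. So the prototype consists of one arm, a \emph{bridge} between the two upper
corner cells, and the other arm reversed. If an arm has $\ell$ steps, then
$\ell\equiv s-1\pmod2$ and the time of its end is $(\ell+a_K)/s^2$, where $K$ is
the corner cell. Let $I\ge J$ be the two arm lengths. Then
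\begin{equation}\label{arms}
\frac J{s^2-1}\le p,q\le\frac I{s^2-1}.
\end{equation}
For $s=4,5,6$ the bridge has at least $3,4,7$ steps, so $I+J\le12,20,28$.

Both ends occur unstarred, because some cell is crossed straight. At least one
occurs starred, because the path turns.

\subsection{Side curves with one starred end}

\begin{statement}\label{both}
Both ends of $\gamma$ occur starred.
\end{statement}
\begin{proof}
Suppose only $P$ does. In a maximal monotone word in \w{E} and \w{N}, the exit ends
of the first and last cells are starred. So $c_K=c_L$ in~\eqref{mono}, which gives
the following rule.
\begin{itemize}
\item[(R)] No monotone word has four equal letters, and \w{SEEES} does not occur.
\end{itemize}
By Lemma~\ref{words}(c), only hooks go away. So $P$ is a hook, and $Q$ does not
begin with \w{EE}. Let $\ell$ be the length of the arm of $P$. The entrance end of
the upper left cell is starred, so $p=\ell/(s^2-1)$. By Lemma~\ref{words}(b), the
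word \w{SEN} forces $p>5/14$, and \w{SEEEN} forces $p>3/7$. So do their
transposes \w{WNE} and \w{WNNNE}. The case $s=3$ is in the Appendix.

\emph{Case $s=4$.} If $P$ begins with \w{ENWN}, it is forced to continue
\w{NESEN}. Then $p=1/3$ although \w{SEN} occurs. Otherwise
$P=\w{NESENNWWNEEESSS}$ is forced. Then $Q$ begins with \w{NNNEEE}, and the word
$\w{E}\,Q$ at a junction violates (R).

\emph{Case $s=5$.} By (R) the top has a break, so \cl{23} lies on the bridge. If
$P$ begins with \w{ENWN}, its arm is therefore \w{ENWNNN} or \w{ENWNENWN}. Then
$p\le1/3$ although \w{WNNNE} or \w{WNE} occurs. Otherwise the arm consists of
\w{NESE}, then one of \w{NN}, \w{ENWN}, \w{ENNW}, \w{NENW}, and then \w{WWNN}.
Each choice violates (R).

\emph{Case $s=6$.} We first note two restrictions on the arm of $P$.

(A) It does not contain both \cl{42} and \cl{43}. Indeed, by
Lemma~\ref{words}(a) some break of the right side uses one of them.

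(B) It does not contain both \cl{22} and \cl{24}. If it did, the top would be
$4+2$ and the arm would also contain \cl{23}. After \w{EEES} the bridge could not
step west, and by (R) it could not step east. It would run south to \cl{31},
contrary to (R).

Let $P$ begin with \w{ENWN}. The left side is $1+2+3$ or $1+3+2$, so \w{WNE} occurs
and $\ell\ge13$. The type $1+3+2$ forces \cl{13, 12, 22} and \cl{24, 14, 04},
contrary to (B). So the arm continues \cl{12, 22} and finishes
\cl{23, 13, 03, 04, 05}. Since $\ell>11$, the cell after \cl{22} is \cl{32} or
\cl{21}.
\begin{itemize}
\item After \cl{32}, rule (R) gives \cl{31}. Then \cl{21, 20, 30, 40, 41, 42, 43}
are forced, contrary to (A).
\item After \cl{21} come \cl{20, 30}, then \cl{31} by (R), and then \cl{32}. The
continuation \cl{42, 43} violates (A). The continuation \cl{33} leads by (R) to
\cl{23, 13, 03, 04}, which violates (R).
\end{itemize}

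Let $P$ begin with \w{NESE}. Then a junction of two starred ends exists. If $Q$
begins with \w{E}, it is given by the word \w{WNE} in $Q$. If $Q$ begins with
\w{N}, it is obtained by subdividing the first junction of the bridge, where both
ends are unstarred. This junction must be $P^*P^*$. Both its ends go away, so
\w{SEEEN} occurs and $\ell>15$.

An unstarred $P$ goes along, so it produces a starred end under subdivision.
Hence the first cell of $P$ begins with $P$, and subdividing $P^*P^*$ gives the
junction $PP$. By its mirror symmetry, $P$ needs time more than $5x^2/14$ to reach
the abscissa $x$. This excludes the beginnings \w{NESEEN}, \w{NESEEE} and
\w{NESENESEN}, which reach $x=4,5,5$ by the times $5\frac9{14}$, $7$,
$8\frac9{14}$. The only remaining beginning is \w{NESENN}, which leads to
\cl{22}. By (R) and (B), the arm continues in one of three ways:
\begin{center}
\cl{12, 02, 03, 13, 14, 04, 05};\qquad \cl{23, 13, 12, 02, 03, 04, 05};\\
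\cl{32, 31, 30, 40, 41, 42, 43}.
\end{center}
(In the last one we used that $Q$ does not begin with \w{EE}.) The first two have
$\ell=13$, and the third violates (A).
\end{proof}

\subsection{Side curves with two starred ends}

By Statement~\ref{both}, each end goes away at some junction. By
Lemma~\ref{words}(c), every placed end begins with \w{ENWN}, \w{NESE}, \w{EEN} or
\w{NNE}. Again the case $s=3$ is left to the Appendix.

\begin{lemma}\label{long}
If $s=5$, then $J\ge8$. If $s=6$, then $J\ge11$.
\end{lemma}
\begin{proof}
Otherwise $(s,J)$ is $(5,6)$, $(6,7)$ or $(6,9)$. Take a junction where the end
with the short arm is starred, and put that end on the left. It visits $(-s,0)$ at
time $J+a$ before the gate, where $a\in\{p,q\}$. The right end visits the
following point, where $b\in\{p,q\}$.
\begin{center}
\begin{tabular}{|l|ccccc|}\hline
beginning&\w{EN}&\w{EEN}&\w{NESEN}&\w{NESEE}&\w{NNE}\\\hline
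point&$(2,0)$&$(3,0)$&$(3,0)$&$(4,0)$&$(2,3)$\\
time&$1+b$&$2+b$&$4+b$&$\le6$&$4-b$\\\hline
\end{tabular}
\end{center}
Since $a,b<9/14$, each of the first four columns gives a ratio above $28/5$. The
last gives at least $((s+2)^2+9)/(J+4+\delta)$. This exceeds $28/5$ for $(6,7)$,
and also for $(5,6)$, where $\delta\le1/3$ by~\eqref{arms}.

So $(s,J)=(6,9)$, the right end begins with \w{NNE}, and $\delta\le2/7$
by~\eqref{arms}. If the next letter is \w{E}, the corner $(3,3)$ gives
$90\le15\omega$. If it is \w{N}, the corner $(2,4)$ gives
$80\le\omega(14+\delta)$. Both are false, so the right end is forced to begin with
\w{NNESSE}.

Arms beginning with \w{EEN} or \w{NESE} have at least $11$ steps, and
\w{ENWNNENWN} leaves \cl{12} as a dead end. So the short arm is \w{ENWNENWNN} or
\w{NNEENWWNN}. Each forces a step between \cl{20} and \cl{30}, and this step is
then present in both $P$ and $Q$. Hence neither word begins with \w{EEN}, and the
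right end is unstarred and begins with \w{NNESSEE}. It visits $(4,0)$ by time $8$.
This gives $100\le17\frac9{14}\,\omega$, which is false.
\end{proof}

\begin{lemma}\label{short}
For $s=4,5,6$ we have $I\le5,10,15$ respectively. In particular $p,q\le3/7$. For
$s=5$ the top has a break.
\end{lemma}
\begin{proof}
For $s=4$ we have $J\le5$, so the short arm is \w{ENWNN}. It forces the bridge
\w{ESENE}, and $I=5$.

For $s=5$, Lemma~\ref{long} gives $p,q\ge1/3$. If the top were one run, its corners
would give $25\le\omega(5-\frac23)$. So the bridge has at least $6$ steps, and
$I\le10$.

For $s=6$, suppose $I\ge17$. Then $I=17$, $J=11$, $\delta\le6/35$, and the bridge
is \w{ESENEEE}, \w{EEESENE} or \w{EESENEE}. For the first two, \eqref{mono} gives
$29\le\omega(5+\delta)$, which is false. The third forces the short arm to finish
with \cl{02, 03, 13, 14, 04, 05}, so \cl{02} has index $6$. Among the permitted
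beginnings, only \w{EENWWN} achieves this, and it leaves \cl{12} as a dead end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Lemmas~\ref{short} and~\ref{words}(b), the word \w{SEEEN} does not occur. So
both ends are hooks, and at no junction do both ends go away.

\emph{The prototype.} At the first junction of the bridge both ends are unstarred,
so $P$ and $Q$ do not both begin with \w{E}. Nor do both begin with \w{N}, since
subdividing that junction would then give two starred ends going away. So we may
assume that $P$ begins with \w{NESE} and $Q$ with \w{ENWN}. The bottom of $P$
starts with a run of one cell and finishes with a run of two. Hence either $s=5$
and the bottom is $1+2+2$, or $s=6$ and it is $1+3+2$.

Let $s=6$. The path is forced to start \cl{00, 01, 11, 10, 20, 30, 31, 21, 22}.
The left side is $2+2+2$, as \w{WNNNE} does not occur. Since $I\le15$, the path
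continues \cl{12, 02, 03, 13, 14, 04, 05}. Trace the other arm backwards from
\cl{50}. From \cl{52} it reaches \cl{42}, either directly or through
\cl{53, 43}. Then \cl{32, 33, 23, 24, 34} are forced. This leaves no room for a
break of the top, a contradiction.

So $s=5$. The left side is $2+3$. The right side is $2+2+1$, as \w{ESSSW} does not
occur, so it uses \cl{33} and \cl{32}. The top is therefore $2+3$. The remaining
steps are forced, and we obtain the prototype of YE.

\emph{The time directions.} The arms have lengths $10$ and $8$, so $q<5/14<p$. The
ends $P^*,Q$ go away, and $P,Q^*$ go along. The junction $Q^*Q^*$ is excluded by
Lemma~\ref{words}(b). Hence every junction of two starred ends, such as $K_3K_4$,
is $P^*Q^*$.

Let $P'$ and $Q'$ be the ends with which the first cells of $P$ and $Q$ begin.
Subdividing a junction of two ends going along gives two starred ends, which must
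be different. This excludes $PP$. As $QQ$ is excluded too, the first junction of
the bridge is $PQ$. Subdividing $PQ$ and $P^*Q^*$ gives $(P')^*Q'$ and
$P'(Q')^*$. If $P'\ne Q'$, one of these is $P^*Q$, where both ends go away. So
$P'=Q'$, and two ends going along never meet.

Thus the only junctions are $PQ$, $P^*Q^*$, $PP^*$ and $QQ^*$. In other words,
consecutive cells have the same time direction exactly when their bases are
parallel. Finally, the corners $(3,0)$ and $(0,5)$ give
$34\le\omega(6+a_{K_{10}}-a_{K_4})$. So $a_{K_{10}}=p$, and $K_{10}$ is direct.
Hence the direct cells are exactly those with a horizontal base, and
$\gamma=\gamma_{\rm YE}$.
\end{proof}

\section{Further work}

Lemmas~\ref{gates}--\ref{words} and rule (R) do not use the bound $s\le6$. They
may serve as a starting point for genus $7\times7$, which we have not treated.

\appendix
\section{Genus $3\times3$}

These cases are known from~\cite{SB08,B11}. We give direct arguments, still
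assuming $\omega<28/5$.

\paragraph{Side curves.}
The only possible words of the two ends are $P=\w{ENWNEESS}$ and
$Q=\w{NNEESWSE}$, and $q<p$.

If only one end occurs starred, it is the hook $P$. Then both turning neighbours
of the straight cell \cl{12} face it with $Q$. So the junction $PQ$ occurs. Its
subdivision contains \w{EENNEE}, contrary to (R).

Otherwise $Q^*$ occurs. Its partner goes along, and it is not $Q$, since
\w{EESSEEE} would occur. So the partner of $Q^*$ is always $P^*$. The word
$\overline{Q^*}\,\w{E}\,P^*$ contains \w{SEEENE}, which finishes at the third cell
$L$ of $P^*$. By~\eqref{mono}, $c_L=q$. Thus $L$ meets the next cell with $Q^*$.
But the end of that next cell is unstarred, a contradiction.

\paragraph{Diagonal curves.}
Up to symmetry the prototype is \w{EENWWNEE}. Call a cell horizontal or vertical
according to the direction of the three rows of its own prototype. The time
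$\varepsilon$ from either gate to the first free corner has the form $(2+t)/9$,
where $t$ is such a time or its complement to $1$. Hence
$1/4\le\varepsilon\le11/36$. So the free corner at the same height as a gate is
within time $11/36$ of that gate in a horizontal cell, and within time $3/4$ in
any cell.

Call a junction \emph{long} if the rows of one of its cells are parallel to the
step. This cannot hold for both cells, as six subcells would lie in a row. Every
turning cell has a long junction. Draw a long junction with the horizontal cell on
the left. Its corner $(-3,0)$ lies in the third subcell from the gate, and the
corner $(2,3)$ on the right lies in the fourth. If either subcell were horizontal,
we would get $34\le\omega(5+\frac{11}{36}+\frac34)$, which is false. So both are
vertical. The fourth subcell on the left is joined to the third by a vertical
step, so it is horizontal. Thus both ends at a long junction have their fourth
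subcell parallel to the parent cell.

In the prototype, the fourth cells from the two gates are \cl{21} and \cl{01}.
They are not both horizontal, since $(3,2)$ and $(0,1)$ would give
$10\le\omega(1+\frac{11}{18})$. So only one end of $\gamma$, say the entrance,
takes part in long junctions. Applying the previous paragraph with this end on the
left, we find that \cl{20} is vertical and \cl{21} is horizontal. Then both
junctions of \cl{21} are long, so both ends take part in long junctions. This is a
contradiction.

\end{document}
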